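\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ox}{\mathscr{O}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Us}{\mathscr{U}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\HNP}{HNP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Universality of Frobenius Strata in Moduli Spaces of Stable Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

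\begin{abstract}
Fix any smooth projective curve $X$ of genus $g\geq2$ over an algebraically closed field of characteristic $p>0$, and stratify the moduli spaces of stable bundles on $X$ by the Harder-Narasimhan polygon of the Frobenius pull back. For odd $p$ we prove that every non-empty quasi-projective scheme over $\Fb_p$ is the target of a smooth surjective morphism, with irreducible fibres, from an open subscheme of a Frobenius stratum. In particular, the Frobenius strata of $X$ have every singularity defined over $\Fb_p$. The same holds for each higher iterate of Frobenius, in every characteristic. In the one remaining case, a single Frobenius pull back in characteristic $2$, universality fails: every irreducible component of every stratum is dominated by a power of a Frobenius twist of $X$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $k$ is an algebraically closed field of characteristic $p>0$, and $X$ is a smooth projective curve of genus $g\geq 2$ over $k$ with absolute Frobenius morphism $F_X$. We write $\M^s_X(r,d)$ for the moduli space of stable bundles of rank $r$ and degree $d$ on $X$.

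The Frobenius pull back of a stable bundle need not be semistable \cite{Gie73}, and its Harder-Narasimhan polygon measures the failure. Let $q=p^e$ with $e\geq1$. For a convex polygon $\Ps$ joining $(0,0)$ to $(r,qd)$, put
$$S^q_X(r,d,\Ps):=\{[E]\in\M^s_X(r,d)~|~\HNP(F_X^{e*}E)=\Ps\}.$$
These sets are locally closed \cite{Sha77}, and for $q=p$ they form the usual \emph{Frobenius stratification}. By \cite[Theorem 5]{Nit11} they have a natural scheme structure: a family of stable bundles maps to $S^q_X(r,d,\Ps)$ exactly when its pull back has a relative Harder-Narasimhan filtration of type $\Ps$, and this filtration is then unique.

The basic problem is to describe the geometry of all the strata. It is stated in \cite[Problem 1.2]{JP20}, and Li \cite{Li16} asks in particular about their irreducibility, smoothness and dimension. Joshi, Ramanan, Xia and Yu \cite{JRXY06} settled the case $(p,r)=(2,2)$, where all strata are irreducible; see also \cite{LZ26}. Li \cite[Theorem 1.2]{Li16} proved irreducibility and computed the dimensions for $(p,g,r,d)=(3,2,3,0)$, and treated other degrees in \cite{Li18}.

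In higher rank, the published results mostly concern the highest polygon. For large $p$, Joshi and Pauly \cite{JP15} identified the highest stratum with a locus of dormant opers. It is finite once the determinant is fixed, and it may have many points \cite{LP08,Oss06}. When $q$ divides $r$ there is the \emph{canonical polygon} $\Ps^{\mathrm{can}}$, which has $q$ sides of width $r/q$, with slopes $qd/r+(2i-q+1)(g-1)$ for $0\leq i<q$. For $q=p$ its stratum consists of Frobenius direct images, and is smooth and irreducible \cite[Theorem 1.1]{Li16}.

We show that arbitrarily close to the canonical polygon the strata are as complicated as any scheme over $\Fb_p$. Call a morphism of $k$-schemes of finite type a \emph{smooth fibration} if it is smooth and surjective and its fibres over closed points are irreducible. Smooth fibrations are closed under composition. They induce bijections on irreducible components, and they change complete local rings only by adjoining variables.

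\begin{Theorem}[Theorem \ref{Thm:Main}]\label{Thm:Intro}
Assume $q\neq2$. Let $Z$ be a non-empty quasi-projective scheme over $\Fb_p$, let $\mu\in\mathbb{Q}$, and let $\varepsilon>0$. Then there are $r,d,\Ps$ with $d/r=\mu$, an open subscheme $\Us\subset S^q_X(r,d,\Ps)$, and a smooth fibration
$$\Us\longrightarrow Z_k.$$
Moreover $q$ divides $r$, the slope of $\Ps$ is everywhere within $\varepsilon$ of that of $\Ps^{\mathrm{can}}$, and $(r,d,\Ps)$ depends on $X$ only through $g$.
\end{Theorem}

So the Frobenius strata of a single curve satisfy Murphy's law, in the sense of Vakil \cite{Vak06}, for singularities over $\Fb_p$. This happens already for $(p,g,d)=(3,2,0)$ when the rank is allowed to grow.

\begin{Corollary}\label{Cor:Intro}
Assume $q\neq2$.
\begin{itemize}
\item[(1)] For every closed point $z$ of a scheme $Z$ of finite type over $\Fb_p$, some stratum $S^q_X(r,0,\Ps)$ has a complete local ring isomorphic to $\widehat{\Ox}_{Z_k,z}[[x_1,\dots,x_l]]$ for some $l$.
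\item[(2)] There are strata with arbitrarily many irreducible components of pairwise different dimensions, and strata with a component of any prescribed multiplicity.
\item[(3)] Every irreducible variety defined over $\Fb_p$ is dominated by an irreducible component of a stratum.
\end{itemize}
For reduced $Z$, Theorem \ref{Thm:Intro} and $(1)$ also hold when the strata are given their reduced structure.
\end{Corollary}

The exception $q=2$ is necessary, and in that case there is a structure theorem in all ranks. Let $Y$ be the scheme $X$ with the $k$-structure for which $F:=F_X^e\colon Y\to X$ is a $k$-morphism.

\begin{Theorem}[Theorem \ref{Thm:Two}]
Assume $q=2$. For all $r,d,\Ps$, every irreducible component of $S^2_X(r,d,\Ps)_{\mathrm{red}}$ is the target of a dominant rational map from a power of $Y$. Hence the conclusion of Theorem \ref{Thm:Intro} fails on every curve when $q=2$.
\end{Theorem}

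We do not decide whether the local statement Corollary \ref{Cor:Intro}(1) also fails for $q=2$, and we do not classify the polygons that occur.

Following \cite{JRXY06} and \cite{Li16}, we embed $E$ in a direct image $F_*Q_0$ and intersect $F^*E$ with the canonical filtration. For $q\geq3$ the graded pieces give three bundles $Q_0\supset Q_1\supset Q_2$ with the same generic fibre, each with its own Harder-Narasimhan filtration. We make the filtrations of $Q_0$ and $Q_1$ opposite. They then split the generic fibre into a direct sum, and the splitting persists throughout the nearby part of the stratum. The destabilizing subbundle of $Q_2$, together with its projections to the summands, encodes an arrangement of lines in the plane. Mn\"ev's theorem then applies. The main work is to make all these filtrations Harder-Narasimhan and $E$ stable, without creating deformations that destroy the arrangement.

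The use of Mn\"ev's theorem for moduli problems follows Lafforgue \cite{Laf03}, Vakil \cite{Vak06} and Payne \cite{Pay08}. Pairs of generically opposite flags on a curve are familiar from zastava spaces \cite{FM99}.

Section 2 computes the filtration induced on $F^*E$ and its deformations. Section 3 attaches vector bundles to line arrangements. Section 4 constructs a family of stable bundles. Section 5 proves that this family maps smoothly to a Frobenius stratum and deduces Theorem \ref{Thm:Intro}. Section 6 treats $q=2$.

\section{Canonical Filtrations of Subsheaves of Direct Images}

The letter $B$ denotes an Artin local $k$-algebra with residue field $k$. A bundle \emph{over $B$} is a bundle on $Y_B$ or $X_B$, and its \emph{reduction} is its restriction to the closed fibre. We use the following standard facts without comment.
\begin{itemize}
\item A map of bundles over $B$ whose reduction is surjective, or is the inclusion of a subbundle, has the same property. If its reduction is injective, it is injective with $B$-flat cokernel.
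\item If $\Hom$ vanishes between the reductions of two bundles, then it vanishes over $B$, and $\Ext^1$ is a free $B$-module compatible with base change.
\item A bundle with stable reduction has endomorphism ring $B$. The $B$-points of $\M^s_X(r,d)$ are the isomorphism classes of such bundles.
\end{itemize}
Let $G$ be a bundle on $Y_B$, let $y$ be a $B$-point with local equation $\pi$, and let $w\subset G|_y$ be a line, spanned by the value of a local section $\tilde w$. The bundle $G+\Ox\,\pi^{-1}\tilde w$ is called $G$ \emph{raised along} $w$.

For a bundle $Q_0$ on $Y_B$, the bundle $V=F^*F_*Q_0$ is a module over the structure sheaf of $Y_B\times_{X_B}Y_B$. Multiplying by powers of the ideal of the diagonal gives the \emph{canonical filtration} \cite{JRXY06,Sun08}
$$V=V_0\supset V_1\supset\dots\supset V_q=0,\qquad V_i/V_{i+1}=Q_0\otimes\Omega_Y^{\otimes i}.$$

\begin{Lemma}[X. Sun \cite{Sun08}]\label{Lem:Sun}
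If $Q$ is a stable bundle on $Y$, then $F_*Q$ is stable, of slope $(\mu(Q)+(q-1)(g-1))/q$.
\end{Lemma}

Sun proves this for $q=p$, and the general case follows by iteration. From now until Section 6 we assume $q\geq3$.

\begin{Definition}
A \emph{form on $Q_0$} at a $B$-point $x$ of $X$ is a surjection $\phi\colon F_*Q_0\to\Ox_x=B$. Let $y_0$ be the closed point of $Y$ above $x$. The form is \emph{long} if its reduction does not vanish on $Q_0(-(q-1)y_0)$. It is \emph{short} if it vanishes on $Q_0(-(q-1)y)$ for some $B$-point $y$ with $F(y)=x$, and its reduction does not vanish on $Q_0(-(q-2)y_0)$.
\end{Definition}

For $q=3$, $B=k$ and $Q_0$ of rank one, part (1) below is the local computation of \cite[Section 4]{Li16}.

\begin{Proposition}\label{Prop:Local}
Let $E\subset F_*Q_0$ be the common kernel of finitely many forms at pairwise disjoint points, and put $W_i=F^*E\cap V_i$.
\begin{itemize}
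\item[(1)] Suppose that each form is long or short. Let $D_s$ be the sum of the points $y$ of the short forms, and $D_l$ the sum of the divisors $F^{-1}(x)$ of the long forms. Let $Q_2\subset Q_0$ be the largest submodule with $F_*Q_2\subset E$, and put $Q_1=Q_2+Q_0(-D_s)$. Then $Q_0/Q_2$ is an invertible sheaf on $(q-1)D_s+D_l$, and
$$W_i/W_{i+1}=\begin{cases}Q_0\otimes\Omega_Y^{\otimes i}& 0\leq i\leq q-3,\\ Q_1\otimes\Omega_Y^{\otimes i}&i=q-2,\\ Q_2\otimes\Omega_Y^{\otimes i}&i=q-1.\end{cases}$$
\item[(2)] Suppose that the reduction of each form is long or short. Suppose also that the bundle $W_{q-1}$ of the closed fibre lifts to a subbundle $W$ of $F^*E$ contained in $V_{q-1}$. Then each form is long or short.
\end{itemize}
\end{Proposition}

\begin{proof}
Complete at the point of one form $\phi$. Then $F$ is the inclusion $B[[t^q]]\subset B[[t]]$, and $x$ has equation $t^q=b$. We have
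$$V=B[[s]]\otimes_{B[[t^q]]}Q_0\quad(s^q=t^q),\qquad V_i=(t-s)^iV,$$
and $F^*E$ is the kernel of $\Phi=1\otimes\phi\colon V\to\Lambda:=B[[s]]/(s^q-b)$. So there are exact sequences
\begin{equation}\label{Eq:Gr}
0\to W_i/W_{i+1}\to V_i/V_{i+1}\to\Phi(V_i)/\Phi(V_{i+1})\to0.
\end{equation}

(1) If $\phi$ is long, put $f=t^q-b$. If $\phi$ is short, translate $t$ so that $y$ has equation $t=0$; then $b=0$, and we put $f=t^{q-1}$. Let $\tau\colon B[[t]]/(f)\to B$ take the coefficient of $t^{\deg f-1}$ in the remainder modulo $f$. It generates the $B$-dual of $B[[t]]/(f)$, so $\phi=\tau\circ u$ for a $B[[t]]$-linear map $u\colon Q_0\to B[[t]]$. The condition on the reduction of $\phi$ says that $u$ is surjective. After splitting off $\ker u$ we may assume that $Q_0=B[[t]]$ and $\phi=\tau$. Then $Q_2=(f)$.

In the long case $\Phi((t-s)^{q-1})=1$. The last term of \eqref{Eq:Gr} is therefore $\Lambda$ for $i=q-1$ and zero otherwise. In the short case $\Phi((t-s)^{q-2})=1$ and $\Phi((t-s)^{q-1})=s$. The last term is then $B[[s]]/(s)$ for $i=q-2$, it is $s\Lambda\cong B[[s]]/(s^{q-1})$ for $i=q-1$, and it is zero otherwise. This proves (1).

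(2) Only a form with short reduction needs an argument. By (1), the reduction of $F^*E/W\to V/V_{q-1}$ is injective with cokernel of length one at our point. Hence the cokernel $\Lambda/\Phi(V_{q-1})$ is free of rank one over $B$. It equals $\Lambda/(s-\alpha)$ for some $\alpha\in B$ with $\alpha^q=b$. Evaluating $\Phi(V_{q-1})$ at $s=\alpha$ gives $\phi((t-\alpha)^{q-1}Q_0)=0$. So $\phi$ is short.
\end{proof}

\section{Vector Bundles Attached to Line Arrangements}

An \emph{arrangement scheme} parameterizes $n$ pairwise distinct lines $\ell_1,\dots,\ell_n$ in $\mathbb{P}^2_k$ subject to two conditions. First, the determinant of each triple is prescribed to be zero or to be invertible. Second, four of the lines, called the \emph{frame}, have equations $x_1$, $x_2$, $x_3$, $x_1+x_2+x_3$. We also write $\ell_j$ for an equation of the line $\ell_j$.

\begin{Lemma}[N. Mn\"ev, L. Lafforgue]\label{Lem:Mnev}
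For every non-empty quasi-projective scheme $Z$ over $\Fb_p$ there are an open and closed subscheme $I$ of an arrangement scheme and a smooth fibration $I\to Z_k$.
\end{Lemma}

\begin{proof}
We use Lafforgue's form of Mn\"ev's theorem, \cite[Th\'eor\`eme I.14]{Laf03}; see also \cite[Theorem 5.3]{Car15}. It says that for every affine scheme $Z_0$ of finite type over $\mathbb{Z}$ there is a matroid of rank $3$ with the following property. The group $\mathrm{PGL}_3$ acts freely on its scheme $\mathscr{C}$ of realizations in the plane, and $\mathscr{C}/\mathrm{PGL}_3$ is an open subscheme of some $Z_0\times\mathbb{A}^l$ that surjects onto $Z_0$.

Replacing $Z$ by an affine space bundle over it, we may assume that $Z$ is affine \cite[Lemme 1.5]{Jou73}. Let $Z_0$ be a model of $Z$ over a finite field. Then $Z_k$ is open and closed in $Z_0\otimes_{\mathbb{Z}}k$. Regard the elements of the matroid as lines and discard repetitions. The realizations that are in general position with respect to the frame form an open subscheme of $\mathscr{C}_k$ meeting every orbit. Adjoining the frame makes it an arrangement scheme, and we let $I$ be its part over $Z_k$.
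\end{proof}

Fix such an $I$. Let $P_1,\dots,P_c$ be the intersection points of the arrangement, viewed as lines in $k^3$, and put $J_i=\{j~|~P_i\in\ell_j\}$. Any two lines indexed by $J_i$ cut out $P_i$, and the closed conditions defining $I$ are equivalent to $\ell_j(P_i)=0$ for $j\in J_i$. Each $P_i$ lies off at least two lines of the frame. Each line contains at least two of the $P_i$, so the integers
$$b_j=1+\sum_{i:\,j\notin J_i}2^i$$
are pairwise distinct. Number the lines so that $b_1<\dots<b_n$, and put $a=3+\sum_{i=1}^c2^i$.

A \emph{star} is a bundle $A$ on $Y$ together with maps to bundles $A_1,\dots,A_n$. Stars over $B$, and stars of vector spaces, are defined in the same way. Let $M$ be the star $(\ell_j\colon k^3\to k)_j$. Let $S_i$ be the star with central space $k$ whose $j$-th map is $k\to0$ for $j\in J_i$ and the identity otherwise. Then
\begin{equation}\label{Eq:Hom}
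\Hom(M,S_i)=0,\qquad \Hom(S_i,S_{i'})=0\quad(i\neq i').
\end{equation}
Indeed, a morphism $M\to S_i$ is a linear form proportional to every $\ell_j$ with $j\notin J_i$. The second equality holds because $J_i\not\subset J_{i'}$.

Fix integers $N>0$ and $\delta$. A \emph{datum} over $B$ consists of a $B$-point of $I$, bundles $L_0,\dots,L_c$ on $Y_B$ with stable reductions such that $\rk L_i=2^iN$ and $\deg L_i=2^i\delta$, and classes
$$\xi_i\in\Ext^1(L_i,L_0)\otimes P_i\subset\Ext^1(L_i,L_0^{\oplus3})\qquad(1\leq i\leq c).$$
The $L_i$ have equal slopes and different ranks, so $\Hom(L_i,L_{i'})=0$ for $i\neq i'$. The classes $\xi_i$ define an extension $A$ as in the first sequence below. Its push-out along $\ell_j$ splits uniquely over each $L_i$ with $j\in J_i$. Dividing by these $L_i$ gives a quotient $A_j$ of $A$ as in the second sequence:
$$0\to L_0^{\oplus3}\to A\to\bigoplus_{i\geq1}L_i\to0,\qquad 0\to L_0\to A_j\to\bigoplus_{i:\,j\notin J_i}L_i\to0.$$
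We obtain a star $\As$, which is an extension of $\bigoplus_iL_i\otimes S_i$ by $L_0\otimes M$. Over $k$, the bundles $A$ and $A_j$ are semistable of slope $\delta/N$, with ranks $aN$ and $b_jN$. For each $j$, the map $A\to\bigoplus_{j'\neq j}A_{j'}$ is the inclusion of a subbundle, since this holds on $L_0^{\oplus 3}$ and on $\bigoplus L_i$.

\begin{Proposition}\label{Prop:Star}
\begin{itemize}
\item[(1)] Let $B'\to B$ be a small extension. Let $\As$ be the star of a datum over $B$ in which every $\xi_i$ has non-zero reduction. Then every lift $\As'$ of $\As$ to $B'$ is isomorphic, as a lift, to the star of a lift of the datum.
\item[(2)] Two data over $B$ with isomorphic stars have the same point of $I(B)$.
\end{itemize}
\end{Proposition}

\begin{proof}
(1) Consider a substar made of subbundles. Write $(G,G_j)$ for its reduction and $(H,H_j)$ for the reduction of the quotient. Lift the subbundles to $B'$ locally on $Y$. The differences of the lifts on overlaps, and their failure to respect the maps of the star, form a $1$-cocycle of the complex
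$$\sHom(G,H)\oplus\bigoplus_j\sHom(G_j,H_j)\longrightarrow\bigoplus_j\sHom(G,H_j)$$
(cf. \cite{GK05}). So the substar lifts if $\mathbb{H}^1$ of this complex vanishes. Suppose that the two stars are $L\otimes S$ and $L'\otimes S'$, with $\Hom(S,S')=0$ and $\Hom(L,L')=0$. Then the differential is injective and its cokernel is a sum of copies of $\sHom(L,L')$. Hence $\mathbb{H}^1=0$.

By \eqref{Eq:Hom}, the substar $L_0\otimes M$ therefore lifts to $\As'$, and every summand $L_i\otimes S_i$ lifts to the quotient. The quotient is thus $\bigoplus_i L_i'\otimes S_i$ for lifts $L_i'$ of the $L_i$.

Now consider the lift of $L_0\otimes M$. The maps indexed by $x_1,x_2,x_3$ split its central bundle into three summands. The fourth map of the frame identifies each summand with one lift $L_0'$ of $L_0$. Every other map has a component that is an isomorphism. Since $\mathrm{End}(L_0')=B'$, it is given by a linear form $\ell_j'$ lifting $\ell_j$.

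The central bundle $A'$ is an extension with classes $\xi_i'\in\Ext^1(L'_i,L'_0)\otimes B'^3$. Since $A'\to A'_j$ is a morphism of extensions, $\ell'_j(\xi'_i)=0$ for $j\in J_i$, and $A'_j$ is the quotient of the push-out described above. Two of the forms $\ell'_j$ with $j\in J_i$ cut out a line $B'v$, so $\xi'_i=\eta\otimes v$. The element $\eta$ of the free module $\Ext^1(L'_i,L'_0)$ has non-zero reduction. Hence $\ell'_j(v)\eta=0$ forces $\ell'_j(v)=0$ for every $j\in J_i$. So $(\ell'_j)_j$ is a $B'$-point of $I$, and we have lifted the datum.

(2) Mark the second datum with primes. Since $\Hom(L_0,L'_i)=\Hom(L'_0,L_i)=0$ for $i\geq1$, an isomorphism of stars restricts to an isomorphism $L_0\otimes M\to L_0'\otimes M'$. Compatibility with the frame shows that its central component is $f^{\oplus3}$ for a single isomorphism $f\colon L_0\to L'_0$. Its $j$-th component is a unit of $B$ times $f$. So $\ell_j'$ is a unit times $\ell_j$.
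\end{proof}

\section{Construction of Stable Vector Bundles}

The stack of bundles of given rank and degree on $Y$ is smooth and irreducible, and its general member is stable. We need two more facts about general bundles. The first is a consequence of Lange's bound \cite{Lan83}.

\begin{Lemma}\label{Lem:General}
\begin{itemize}
\item[(1)] A general bundle $U$ satisfies $\Hom(G,U)=\Hom(U,G)=0$ for all semistable $G$ with $2\rk G\leq\rk U$ and $|\mu(G)-\mu(U)|<1/2$.
\item[(2)] Raise a general bundle along general lines at general points. Then take the kernel of general surjections onto sheaves $\Ox_{ly}$, with prescribed integers $l$ and further general points $y$. The result is a general bundle of its rank and degree.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) Put $u=\rk U$. The stack of pairs consisting of $U$ and a subbundle $H$ of given rank $s$ and given degree has dimension
$$u^2(g-1)+s(u-s)\bigl(\mu(U/H)-\mu(H)-(g-1)\bigr).$$
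If it dominates the stack of bundles, then $\mu(U)-\mu(H)\geq(1-s/u)(g-1)$. This is at least $1/2$ when $2s\leq u$. Apply this to the saturated images of $G\to U$ and $G^\vee\to U^\vee$.

(2) The choices form an irreducible family. Every bundle of the final rank and degree occurs in it, because each operation can be reversed.
\end{proof}

\subsection*{The numerical data}
Put $m=2n+1$ and let $\lambda$ be a large integer. We define rational numbers $\rho_1,\dots,\rho_m$ and $\gamma_0,\dots,\gamma_m$. Up to scale, they will be ranks of bundles and numbers of points. For even $j$ with $2\leq j\leq 2n$, put
$$\rho_j=b_{j/2},\qquad\gamma_{j-1}=(\lambda-j)\rho_j,\qquad\gamma_j=(\lambda+j)\rho_j.$$
Put $\gamma_0=0$ and $\gamma_m=\gamma_{m-1}+2m\lambda$. For odd $j$ put $\rho_j=(\gamma_j-\gamma_{j-1})/2j$. Then $\gamma_j-\gamma_{j-1}=2j\rho_j$ for every $j$, so there are numbers $\nu_j$ with
\begin{equation}\label{Eq:Nu}
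\nu_j+\gamma_{j-1}/\rho_j=\lambda-j,\qquad\nu_j+\gamma_j/\rho_j=\lambda+j.
\end{equation}
For even $j$ we have $\nu_j=0$. Finally put
$$\rho=\sum_j\rho_j,\quad\Delta=\sum_j(\lambda-j)\rho_j,\quad\gamma_\infty=\frac{\Delta+\rho-a-(q-2)\gamma_m}{q},\quad\sigma=\frac{\Delta-\gamma_\infty}{\rho}.$$

Because the $b_j$ increase strictly, each $\rho_j$ with $j$ odd is a linear function of $\lambda$ with positive leading coefficient. As $\lambda\to\infty$ we have $\gamma_j=O(\lambda)$ for $j\leq m$, and
$$\nu_j=\lambda+O(1)\ \ (j\text{ odd}),\qquad\gamma_\infty/\rho=\lambda/q+O(1),\qquad\sigma=(1-1/q)\lambda+O(1).$$
So we can fix $\lambda$ such that $\gamma_1,\dots,\gamma_m,\gamma_\infty$ are positive and
\begin{equation}\label{Eq:Ineq}
\begin{gathered}
0<\sigma<\lambda-m,\qquad(q-2)\gamma_m<\rho_m\nu_m,\\
\rho_j\geq2a,\qquad\sigma<\nu_j,\qquad\nu_j+(\gamma_{j-1}+\gamma_j)/\rho_j<2\lambda\qquad(j\text{ odd}).
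\end{gathered}
\end{equation}

Next fix $h>0$ such that $h$, $h\sigma$, $h\gamma_\infty$ and all $h\gamma_j$, $h\rho_j$, $h\rho_j\nu_j$, $h\rho_j\sigma$ lie in $q\mathbb{Z}$. Given $\mu\in\mathbb{Q}$ and $0<\varepsilon\leq1/2$, fix an integer $N$ such that $N\mu$ and all $N\rho_j$, $N\rho_j\mu$ are integers and $N>h(2\lambda+1)/\varepsilon$. Put
$$\delta=N\bigl(q\mu-(q-1)(g-1)\bigr)-h\sigma.$$
Define the \emph{height} of a bundle $G$ on $Y$ by
$$\hgt(G)=(N\mu(G)-\delta)/h.$$
The bundles $L_i$, $A$, $A_j$ have height $0$. Raising a bundle of rank $\rho_jN$ at $h\gamma$ points adds $\gamma/\rho_j$ to its height. Two bundles with heights in $[-1,2\lambda]$ have slopes differing by less than $\varepsilon$.

\subsection*{The parameter scheme}
Let $T$ parameterize the following choices.
\begin{itemize}
\item[(a)] A datum as in Section 3. We put $U_{2j}=A_j$ and $R=\bigoplus_{j\text{ even}}U_j$, so that $A\subset R$.
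\item[(b)] For each odd $j\leq m$, a stable bundle $U_j$ of rank $\rho_jN$ and height $\nu_j$.
\item[(c)] Ordered sets $C_1,\dots,C_m$ of points of $Y$ and $C_\infty$ of points of $X$, with $|C_j|=h\gamma_j$. All these points have distinct images in $X$.
\item[(d)] For $1\leq j\leq m$ and $y\in C_j$, a line $w_y\subset(U_j\oplus U_{j+1})|_y$, where $U_{m+1}=0$. Let $Q_1$ be $\bigoplus_j U_j$ raised along the $w_y$ with $y\notin C_m$. Let $Q_0$ be $Q_1$ raised along the $w_y$ with $y\in C_m$.
\item[(e)] For $y\in C_m$, a form on $Q_0$ at $F(y)$ that vanishes on $A$ and on $Q_1(-(q-2)y)$. For $x\in C_\infty$, a form on $Q_0$ at $x$ that vanishes on $A$.
\end{itemize}
Here each of the stable bundles $L_i$ and $U_j$ varies in the usual open subset of a Quot scheme. This is a smooth irreducible variety, smooth and surjective over the stack of stable bundles. No $w_y$ lies in $A|_y$, because $A$ is a subbundle of $\bigoplus_{j'\neq j}A_{j'}$ for each $j$. So $A$ is a subbundle of $Q_1$ and of $Q_0$. The classes $\xi_i$ and the forms therefore vary in vector bundles, the forms being non-zero. Hence the projection $T\to I$ is a smooth fibration.

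Let $E\subset F_*Q_0$ be the common kernel of the forms. This defines a family of bundles on $X$ parameterized by $T$.

Suppose that each $w_y$ with $y\notin C_m$ has both components non-zero. Define two flags of subbundles of $Q_1$,
$$0=H_0\subset H_1\subset\dots\subset H_m=Q_1,\qquad Q_1=G_1\supset\dots\supset G_m\supset G_{m+1}=0,$$
as follows. The bundle $H_j$ is $U_1\oplus\dots\oplus U_j$ raised along the $w_y$ with $y\in C_1\cup\dots\cup C_{j-1}$. The bundle $G_j$ is $U_j\oplus\dots\oplus U_m$ raised along the $w_y$ with $y\in C_j\cup\dots\cup C_{m-1}$. For $j\leq m$, raising $G_j$ also at the points of $C_m$ gives a subbundle $\widetilde G_j\subset Q_0$; we put $\widetilde G_{m+1}=0$. Then
\begin{equation}\label{Eq:Opp}
H_j+G_j=Q_1,\qquad H_j\cap G_j=U_j,\qquad \widetilde G_j\cap Q_1=G_j.
\end{equation}
The quotient $H_j/H_{j-1}$ is $U_j$ raised at the points of $C_{j-1}$ (with $C_0=\emptyset$), and $\widetilde G_j/\widetilde G_{j+1}$ is $U_j$ raised at the points of $C_j$. In both cases one raises along the $U_j$-components of the $w_y$. By \eqref{Eq:Nu},
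\begin{equation}\label{Eq:Heights}
\hgt(H_j/H_{j-1})=\lambda-j,\qquad\hgt(\widetilde G_j/\widetilde G_{j+1})=\lambda+j.
\end{equation}
Similarly $Q_1/R=\bigoplus_{j\text{ odd}}U_j^+$, where $U_j^+$ is $U_j$ raised at the points of $(C_{j-1}\cup C_j)\setminus C_m$.

Now let the $w_y$ be arbitrary, but suppose that the forms at $C_m$ are short and those at $C_\infty$ are long. The vanishing conditions in (e) show that our $Q_1$ is the bundle $Q_1$ of Proposition \ref{Prop:Local}, and that $A$ is a subbundle of $Q_2$. The length of $Q_1/Q_2$ is $h((q-2)\gamma_m+q\gamma_\infty)$. Hence
\begin{equation}\label{Eq:Top}
\hgt(A)=0,\qquad\hgt(Q_2/A)=\frac{\Delta-(q-2)\gamma_m-q\gamma_\infty}{\rho-a}=-1.
\end{equation}

\begin{Definition}
Let $T^\circ\subset T$ be the open subscheme defined by the following conditions.
\begin{itemize}
\item[(G1)] All $\xi_i$ are non-zero. Each $w_y$ with $y\notin C_m$ has both components non-zero. The forms at $C_m$ are short, and those at $C_\infty$ are long.
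\item[(G2)] All $H_j/H_{j-1}$ and $\widetilde G_j/\widetilde G_{j+1}$ are semistable, and $\Hom(A,Q_1/R)=0$.
\item[(G3)] $Q_2/A$ is semistable.
\item[(G4)] $E$ is stable.
\end{itemize}
\end{Definition}

\begin{Proposition}\label{Prop:Good}
The projection $T^\circ\to I$ is a smooth fibration. The bundles $E$ have rank $r=q\rho N$ and slope $\mu$.
\end{Proposition}

\begin{proof}
Fix a closed point of $I$. The fibre of $T$ over it is irreducible, so we may show separately that each condition holds on a non-empty open subset of this fibre. This is clear for (G1). For the other conditions we take all $\xi_i$ to be zero. Then $A$, $R/A$ and the $U_j$ with $j$ even are direct sums of copies of the $L_i$. All choices not specified below are general.

\emph{Condition} (G2). For odd $j$ the bundles $H_j/H_{j-1}$, $\widetilde G_j/\widetilde G_{j+1}$ and $U_j^+$ are general, by Lemma \ref{Lem:General}(2). So they are stable, and $\Hom(A,U_j^+)=0$ by Lemma \ref{Lem:General}(1) and \eqref{Eq:Ineq}.

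Let $j$ be even. The set $C_{j-1}$ has $h(\lambda-j)\rho_j$ points. Assign $2^ih(\lambda-j)$ of them to each summand $L_i$ of $U_j$, and take the $U_j$-component of $w_y$ in the assigned summand. Then $H_j/H_{j-1}$ is a sum of stable bundles of height $\lambda-j$. The same argument with $C_j$ and $\lambda+j$ applies to $\widetilde G_j/\widetilde G_{j+1}$.

\emph{Condition} (G3). The family $Q_2/A$ is defined without any restriction on the $w_y$. Take each $w_y$ in the summand of odd index. Then
$$Q_1/A=R/A\oplus\bigoplus_{j\text{ odd}}U_j^+.$$
By the local description in Proposition \ref{Prop:Local}, $Q_2/A$ is the kernel of surjections from $Q_1/A$ onto sheaves $\Ox_{qy}$ for $F(y)\in C_\infty$ and $\Ox_{(q-2)y}$ for $y\in C_m$. These surjections are arbitrary, except that the latter ones must be non-zero on $w_y$.

Let each surjection factor through one summand. Use $U_m^+$ for all points of $C_m$; its height stays positive by \eqref{Eq:Ineq}. For each summand, the colength still needed to reach height $-1$ is a positive multiple of $q$, by the choice of $h$. By \eqref{Eq:Top} these colengths add up to $q|C_\infty|$. Distribute the points of $C_\infty$ accordingly. By Lemma \ref{Lem:General}(2), $Q_2/A$ is then a sum of stable bundles of height $-1$.

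\emph{Condition} (G4). We specialize the forms. For $y\in C_m$ take the map $Q_0\to(Q_0/Q_1)_y$. For $F(y)\in C_\infty$ take a linear form on the fibre $U_j|_y$, for an odd $j$ to be chosen below. Then $E=F_*Q$, where $Q\subset Q_1$ has colength $h\gamma_\infty$. So $Q$ has rank $\rho N$ and height $\sigma$, which gives the stated rank and slope of $E$. By Lemma \ref{Lem:Sun}, it suffices to make $Q$ stable.

We first make $Q$ polystable. Let $j$ be even. In each summand $L_i$ of $U_j$ place $2^ih\sigma\geq3$ of the lines $w_y$, one with $y\in C_j$ and the others with $y\in C_{j-1}$. Since $\sigma<\lambda-m$, some points of both $C_{j-1}$ and $C_j$ remain unused. Place their lines in $U_{j-1}$ and $U_{j+1}$ respectively. After raising, each summand of even index has height $\sigma$, and each $U_j$ with $j$ odd has height greater than $\sigma$. Distribute the points of $C_\infty$ so as to lower the latter to height $\sigma$. The numbers of points needed are integers by the choice of $h$, and they add up to $|C_\infty|$ by the definition of $\sigma$.

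With these choices $Q$ becomes a direct sum $Q^{\mathrm{sp}}=\bigoplus_\alpha D_\alpha$ of general bundles of height $\sigma$. Each $D_\alpha$ was raised at general points not used by any other summand. So their determinants differ, and they are pairwise non-isomorphic.

Now let the lines $w_y$ with $y\notin C_m$ vary in their product $\Pi$ of projective spaces, keeping everything else fixed. The general $Q$ is semistable. Suppose that it is not stable. Then an irreducible component of a relative Quot scheme of proper non-zero subsheaves of height $\sigma$ surjects onto $\Pi$. Let $\Sigma\subset Q^{\mathrm{sp}}$ be a point of this component over our special point. It is a sum of some of the $D_\alpha$, so $\Hom(\Sigma,Q^{\mathrm{sp}}/\Sigma)=0$. The complete local ring of the Quot scheme at $\Sigma$ is therefore a quotient of that of $\Pi$. It has dimension at least $\dim\Pi$, so the two rings are equal. Thus $\Sigma$ extends along every tangent vector of $\Pi$.

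Let $D_\alpha\subset\Sigma$ come from $U_j$, and let $D_\beta$ be any summand coming from $U_{j'}$ with $j'=j\pm1$. By construction, $D_\alpha$ was raised along some $w_y$ with $y\in C_{\min(j,j')}$. Omitting this one operation gives an exact sequence
$$0\to D_\alpha^-\to D_\alpha\to k_y\to0.$$
Move $w_y$ to first order in the direction of a non-zero vector of $D_\beta|_y\cong\Ext^1(k_y,D_\beta)$. The Kodaira-Spencer class of $Q$ is the image of this vector in $\Ext^1(D_\alpha,D_\beta)$. The bundles $D_\alpha^-$ and $D_\beta$ are general, with heights in $[0,\sigma]$. One has rank at most $aN$ and the other has rank at least $2aN$. So $\Hom(D_\alpha^-,D_\beta)=0$ by Lemma \ref{Lem:General}(1), and the class is non-zero. Since $\Sigma$ extends, the class maps to zero in $\Ext^1(\Sigma,Q^{\mathrm{sp}}/\Sigma)$. Hence $D_\beta\subset\Sigma$.

Repeating this step gives $\Sigma=Q^{\mathrm{sp}}$, a contradiction. So the general $Q$ is stable.
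\end{proof}

\section{Universality of the Frobenius Stratification}

Put $d=r\mu$. The family $E$ defines a morphism $\theta\colon T^\circ\to\M^s_X(r,d)$.

\begin{Proposition}\label{Prop:Polygon}
The morphism $\theta$ factors through a subscheme $S=S^q_X(r,d,\Ps)$, where $\Ps$ is determined by $g$ and the numerical data. The slope of $\Ps$ is everywhere within $\varepsilon$ of that of $\Ps^{\mathrm{can}}$.
\end{Proposition}

\begin{proof}
It suffices to treat a $B$-point of $T^\circ$. Refine the filtration $W_\bullet$ of Proposition \ref{Prop:Local}(1) by using $\widetilde G_\bullet$ on each copy of $Q_0$, $H_\bullet$ on $Q_1$, and $A$ on $Q_2$. The reductions of the graded pieces are semistable by (G2) and (G3). Inside each $W_i/W_{i+1}$ their slopes decrease strictly from subbundle to quotient, by \eqref{Eq:Heights} and \eqref{Eq:Top}. The heights that occur lie in $[-1,2\lambda]$, while $\deg\Omega_Y\geq2$. So all slopes in $W_{i+1}$ exceed all slopes in $W_i/W_{i+1}$. The refined filtration is therefore a relative Harder-Narasimhan filtration. Replacing every height by $\sigma$ turns its polygon into $\Ps^{\mathrm{can}}$, which gives the last assertion.
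\end{proof}

\begin{Proposition}\label{Prop:Smooth}
The morphism $\theta\colon T^\circ\to S$ is smooth. Two $B$-points of $T^\circ$ with the same image in $S$ have the same image in $I$.
\end{Proposition}

\begin{proof}
Take a $B$-point of $T^\circ$, a small extension $B'\to B$, and a lift $E'$ of $E$ that lies in $S(B')$. We recover from $E'$ a lift of all the choices (a)--(e).

\emph{Step 1: the forms.} The relative Harder-Narasimhan filtration of $F^*E'$ lifts the one found in Proposition \ref{Prop:Polygon}. Let $W'_i$ be its term lifting $W_i$, and put $Q'_0=F^*E'/W'_1$. The adjoint map $E'\to F_*Q'_0$ lifts the inclusion $E\subset F_*Q_0$. So it is injective with flat cokernel, and $E'$ is the common kernel of forms lifting the given ones.

Let $V'_\bullet$ be the canonical filtration of $F^*F_*Q'_0$. On the closed fibre $\mu_{\min}(W_i)>\mu_{\max}(V/V_i)$ for $0<i<q$, by the slope estimate of the preceding proof. Hence $W'_i\to V'/V'_i$ is zero. By Proposition \ref{Prop:Local}(2) the lifted forms are long or short. In particular the points $y\in C_m$ lift to $B'$-points $y'$. By Proposition \ref{Prop:Local}(1), $F^*E'\cap V'_i$ is a subbundle of the same rank as $W'_i$, so the two are equal.

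We obtain lifts $Q'_0\supset Q'_1\supset Q'_2$. The other terms of the Harder-Narasimhan filtration give subbundles
$$\widetilde G'_j\subset Q'_0,\qquad H'_j\subset Q'_1,\qquad A'\subset Q'_2$$
lifting $\widetilde G_j$, $H_j$ and $A$. The forms vanish on $Q'_2$, which contains $A'$, and which contains $Q'_1(-(q-2)y')$ near $y'$. So they satisfy the conditions in (e).

\emph{Step 2: the summands and the lines.} The map $\widetilde G'_m\to Q'_0/Q'_1$ is surjective, because its reduction is. Hence $G'_j:=\widetilde G'_j\cap Q'_1$ is a subbundle of $Q'_1$ lifting $G_j$. By \eqref{Eq:Opp}, both $H'_j$ and $H'_{j+1}$ surject onto $Q'_1/G'_j$. So $U'_j:=H'_j\cap G'_j$ and $H'_{j+1}\cap G'_j$ are subbundles lifting $U_j$ and $H_{j+1}\cap G_j$. The map $\bigoplus_j U'_j\to Q'_1$ is injective. Its cokernel is flat, and is the structure sheaf of $B'$-points $y'$ lifting the points $y\in C_1\cup\dots\cup C_{m-1}$.

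Let $y\in C_j$ with $j<m$, and let $\pi$ be a local equation of $y'$. Near $y$ the cokernel is generated by a section $z$ of $H'_{j+1}\cap G'_j$, since this holds on the closed fibre. Then $\pi z$ lies in $\bigoplus_iU'_i$. Its components outside $U'_j\oplus U'_{j+1}$ vanish away from $y$, so they are zero. Thus near $y$ the bundle $Q'_1$ is $\bigoplus_iU'_i$ raised along a line in $(U'_j\oplus U'_{j+1})|_{y'}$, and this line lifts $w_y$.

For $y\in C_m$, choose a section $z$ of $\widetilde G'_m$ generating $Q'_0/Q'_1$ near $y$. Then $\pi z$ lies in $G'_m=U'_m$ and spans a lift of $w_y$. We have now lifted (b), (c) and (d).

\emph{Step 3: the datum.} Put $R'=\bigoplus_{j\text{ even}}U'_j$. It is a subbundle of $Q'_1$, and the map $A'\to Q'_1/R'$ is zero by (G2). So the inclusion $A'\subset Q'_1$ is given by maps $A'\to U'_{2j}$. They form a star lifting $\As$. By Proposition \ref{Prop:Star}(1), it comes from a lift of the datum (a).

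The Quot schemes used in $T$ are smooth over the stacks of stable bundles. So these lifts define a $B'$-point of $T^\circ$, lifting the given $B$-point, whose bundle is $E'$. This proves that $\theta$ is smooth.

Finally, Steps 1--3 produce the star using only $E'$ and the Harder-Narasimhan filtration of $F^*E'$. Applied to the bundle of a $B$-point of $T^\circ$, they return the star of that point. So two $B$-points with isomorphic bundles have isomorphic stars, and Proposition \ref{Prop:Star}(2) gives the second assertion.
\end{proof}

\begin{Theorem}\label{Thm:Main}
Assume $q\neq2$. Let $Z$ be a non-empty quasi-projective scheme over $\Fb_p$, let $\mu\in\mathbb{Q}$, and let $\varepsilon>0$. There is a triple $(r,d,\Ps)$, depending on $X$ only through $g$, with the following properties. We have $q\mid r$ and $d/r=\mu$, the slope of $\Ps$ is everywhere within $\varepsilon$ of that of $\Ps^{\mathrm{can}}$, and an open subscheme $\Us$ of $S^q_X(r,d,\Ps)$ admits a smooth fibration onto $Z_k$.
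\end{Theorem}

\begin{proof}
Choose $I\to Z_k$ as in Lemma \ref{Lem:Mnev} and apply the construction above. Its numerical choices involve $X$ only through $g$. By Proposition \ref{Prop:Smooth}, $\Us:=\theta(T^\circ)$ is open in $S$, and $T^\circ\to\Us$ is smooth and surjective. The two morphisms $T^\circ\times_{\Us}T^\circ\to I$ agree on $B$-points for all $B$, so they are equal. By faithfully flat descent, $T^\circ\to I$ factors through a morphism $\Us\to I$.

By Proposition \ref{Prop:Good}, the composite $T^\circ\to\Us\to I$ is a smooth fibration. Hence $\Us\to I$ is smooth and surjective. Its fibres over closed points are images of irreducible schemes, so they are irreducible. Composing with $I\to Z_k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Intro}]
For (1) and (3), apply the theorem with $\mu=0$ to an affine open subscheme of $Z$. For (2), first let $Z$ be a union of linear subspaces of dimensions $1,\dots,l$ of an affine space, meeting only at the origin. Then $\Us$ is connected, so $\Us\to Z_k$ has constant relative dimension, and $\Us$ has $l$ components of different dimensions. Next, $Z=\mathrm{Spec}\,\Fb_p[x]/(x^l)$ gives a component of multiplicity $l$. Finally, if $Z$ is reduced then so is $\Us$, which is therefore also open in $S_{\mathrm{red}}$.
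\end{proof}

\section{Frobenius Stratification in Characteristic $2$}

In this section $q=2$. Call an irreducible variety \emph{$Y$-unirational} if it is the target of a dominant rational map from a power of $Y$. This class contains $X$, $Y$ and the components of their Picard schemes. It is closed under products, non-empty open subsets, and Zariski locally trivial bundles of affine or projective spaces.

A \emph{chain} is a bundle $E$ on $X$ together with subsheaves
$$W_1\subset\dots\subset W_l\subset W_{l+1}=F^*E,$$
which need not be saturated. A \emph{family of chains} consists of families of bundles $E$ and $W_j$ with maps that are injective on every fibre. The generic fibre of a chain is a representation of a species of finite type \cite{DR76}. This is the reason behind the next result, though we prove it directly.

\begin{Proposition}\label{Prop:Chains}
There is a collection of families of chains, with $Y$-unirational bases over $k$, such that every chain over an algebraically closed extension $k_1$ of $k$ is the fibre of one of these families at a $k_1$-point.
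\end{Proposition}

\begin{proof}
All constructions below commute with extension of the ground field, so we omit $k_1$ from the notation. Let $i$ be the least index with $W_i\neq0$. Call the chain \emph{elementary} if there is a line subbundle $\Lambda\subset F^*E$, generically contained in $W_i$, such that either $\rk E=1$, or $\rk E=2$ and the adjoint map
\begin{equation}\label{Eq:Adj}
E\longrightarrow F_*(F^*E/\Lambda)
\end{equation}
is injective. Since $\deg F=2$, the map \eqref{Eq:Adj} is generically surjective in both cases.

\emph{Step 1: elementary chains.} We first parameterize the pairs $(E,\Lambda)$. In rank one we use the Picard scheme of $X$. In rank two, $E$ is obtained from $F_*L$, for a line bundle $L$ on $Y$, by passing repeatedly to subsheaves of colength one. We impose the open condition that $F^*E\to L$ be surjective, and $\Lambda$ is its kernel. The resulting bases are $Y$-unirational.

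The terms $W_j$ of rank two are obtained from $F^*E$ by further steps of colength one. At each step the current bundle $W$ has the line subbundle $W\cap\Lambda$, and we choose a point $y$ and a line in $W|_y$. We treat separately the case where this line is the fibre of $W\cap\Lambda$ and the case where it is not. The choices are parameterized by $Y$ in the first case and by an affine line bundle over $Y$ in the second. In each case the new intersection with $\Lambda$ is again a family of line subbundles. The terms of rank one are obtained from the last such line bundle by subtracting effective divisors. This proves the proposition for elementary chains.

\emph{Step 2: induction on the rank.} Given any non-zero chain, choose a non-zero vector $w$ in the generic fibre of $W_i$. Write $w=1\otimes e_1+t\otimes e_2$, where $1,t$ is a basis of $k(Y)$ over $k(X)$. Let $E'\subset E$ be the subbundle generically spanned by $e_1,e_2$, and put $W'_j=W_j\cap F^*E'$. This is an elementary chain, with $\Lambda$ spanned by $w$. The quotient $(E'',W''_\bullet)$ is a chain of smaller rank, and $W''_j=0$ for $j<i$.

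Choosing local splittings shows that the extensions of $(E'',W''_\bullet)$ by $(E',W'_\bullet)$ are classified by $\mathbb{H}^1$ of the complex
$$\sHom(E'',E')\oplus\bigoplus_{j\leq l}F_*\sHom(W''_j,W'_j)\longrightarrow\bigoplus_{j\leq l}F_*\sHom(W''_j,W'_{j+1}).$$
Its differential sends $(f,f_1,\dots,f_l)$ to $(f_{j+1}|_{W''_j}-f_j)_j$, where $f_{l+1}=F^*f$.

We claim that this differential is generically surjective. Work at the generic point, and let $(g_j)_j$ be an element of the target. Put $f_1=0$, and successively extend $f_j+g_j$ to a linear map $f_{j+1}\colon W''_{j+1}\to W'_{j+1}$. By the generic surjectivity of \eqref{Eq:Adj} for $E'$, there is $f\colon E''\to E'$ such that $f_{l+1}-F^*f$ takes values in $\Lambda$. This difference maps $W''_j$ into $W'_j$ for every $j$, because $W''_j=0$ for $j<i$ and $\Lambda\subset W'_j$ for $j\geq i$. Subtracting its restrictions from all the $f_j$ gives a preimage of $(g_j)_j$. This proves the claim, and shows that $\mathbb{H}^2=0$.

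By Step 1 and induction, the two chains lie in families with $Y$-unirational bases. The ranks of all terms are constant in these families, so $\mathbb{H}^2$ vanishes at every point of the product of the bases. On each member of a suitable affine open cover of this product, the hypercohomology is therefore computed, compatibly with base change, by a complex $K^0\to K^1$ of free modules of finite rank. The total space of $K^1$ is $Y$-unirational, and it carries a family of chains that contains all the extensions. This completes the induction.
\end{proof}

\begin{Theorem}\label{Thm:Two}
Assume $q=2$. Every irreducible component of every $S^2_X(r,d,\Ps)_{\mathrm{red}}$ is $Y$-unirational. There is an elliptic curve $Z$ over $\Fb_2$ such that no open subscheme of any stratum surjects onto $Z_k$.
\end{Theorem}

\begin{proof}
Let $S_0$ be a component. Its geometric generic point gives a stable bundle $E$, and the Harder-Narasimhan filtration of $F^*E$ gives a chain. By Proposition \ref{Prop:Chains}, this chain occurs in a family with $Y$-unirational base. Consider the locus in the base where the bundle is stable and the $W_j$ are subbundles with semistable successive quotients. It is open and non-empty, and it maps to the stratum. Its image is irreducible and contains the generic point of $S_0$. So it dominates $S_0$.

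There are infinitely many isogeny classes of elliptic curves over $\Fb_2$. Choose $Z$ such that $Z_k$ is not an isogeny factor of the Jacobian of $Y$. Then every rational map from a power of $Y$ to $Z_k$ is constant. So no component of a stratum dominates $Z_k$.
\end{proof}

\begin{thebibliography}{JRXY06}

\bibitem[Car15]{Car15} D. Cartwright, \emph{Lifting matroid divisors on tropical curves}, Res. Math. Sci. \textbf{2} (2015); arXiv:1502.03759.

\bibitem[DR76]{DR76} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc., no. 173 (1976).

\bibitem[FM99]{FM99} M. Finkelberg and I. Mirkovi\'c, \emph{Semi-infinite flags. I. Case of global curve $\mathbb{P}^1$}, Amer. Math. Soc. Transl. Ser. 2 \textbf{194} (1999), 81--112.

\bibitem[Gie73]{Gie73} D. Gieseker, \emph{Stable vector bundles and the Frobenius morphism}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 95--101.

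\bibitem[GK05]{GK05} P. B. Gothen and A. D. King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. (2) \textbf{71} (2005), 85--99.

\bibitem[JP15]{JP15} K. Joshi and C. Pauly, \emph{Hitchin-Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274} (2015), 39--75.

\bibitem[JP20]{JP20} K. Joshi and C. Pauly, \emph{Opers of higher types, Quot-schemes and Frobenius instability loci}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art. 17.

\bibitem[JRXY06]{JRXY06} K. Joshi, S. Ramanan, E. Z. Xia and J.-K. Yu, \emph{On vector bundles destabilized by Frobenius pull-back}, Compos. Math. \textbf{142} (2006), 616--630.

\bibitem[Jou73]{Jou73} J.-P. Jouanolou, \emph{Une suite exacte de Mayer-Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 293--316.

\bibitem[Laf03]{Laf03} L. Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series \textbf{19}, Amer. Math. Soc., 2003.

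\bibitem[Lan83]{Lan83} H. Lange, \emph{Zur Klassifikation von Regelmannigfaltigkeiten}, Math. Ann. \textbf{262} (1983), 447--459.

\bibitem[LP08]{LP08} H. Lange and C. Pauly, \emph{On Frobenius-destabilized rank-$2$ vector bundles over curves}, Comment. Math. Helv. \textbf{83} (2008), 179--209.

\bibitem[Li16]{Li16} L. Li, \emph{Frobenius stratification of moduli spaces of rank $3$ vector bundles in characteristic $3$, I}, arXiv:1612.08213.

\bibitem[Li18]{Li18} L. Li, \emph{Frobenius stratification of moduli spaces of vector bundles in positive characteristic. II}, arXiv:1803.03990.

\bibitem[LZ26]{LZ26} L. Li and H. Zhang, \emph{Hecke curves in Frobenius strata of moduli space of rank $2$ vector bundles}, arXiv:2602.09879.

\bibitem[Nit11]{Nit11} N. Nitsure, \emph{Schematic Harder-Narasimhan stratification}, Internat. J. Math. \textbf{22} (2011), 1365--1373; arXiv:0909.0891.

\bibitem[Oss06]{Oss06} B. Osserman, \emph{The generalized Verschiebung map for curves of genus $2$}, Math. Ann. \textbf{336} (2006), 963--986.

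\bibitem[Pay08]{Pay08} S. Payne, \emph{Moduli of toric vector bundles}, Compos. Math. \textbf{144} (2008), 1199--1213.

\bibitem[Sha77]{Sha77} S. S. Shatz, \emph{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. \textbf{35} (1977), 163--187.

\bibitem[Sun08]{Sun08} X. Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. \textbf{173} (2008), 427--447.

\bibitem[Vak06]{Vak06} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
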